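\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}{\mathbf r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Genera of curves with one bad prime]{Genera of curves over $\QQ$ with one prime of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every curve of positive genus over $\QQ$ has at least one prime of bad reduction. We prove that, for every prime $p$, a positive proportion of all positive integers are genera of curves over $\QQ$ with good reduction outside $p$. For $p=2$ and $p=3$ every genus occurs. When any two primes are allowed, the genera include an infinite arithmetic progression, and for many pairs, such as $\{5,7\}$, they include all large integers.
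\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a finite set of primes, and let $\ZZ_S$ be the ring obtained from $\ZZ$ by inverting them. By a curve we mean a projective, non-singular, geometrically irreducible curve defined over $\QQ$. A curve has good reduction outside $S$ if it is the generic fibre of a smooth proper scheme over $\ZZ_S$. By Faltings' theorem \cite{Fa}, there are only finitely many such curves of a given genus $g\ge2$.

The question considered here is whether there are any. In other words, we ask for the spectrum
$$
\cM(S)=\{g\ge 1\mid \text{some curve of genus $g$ has good reduction outside $S$}\}.
$$
For $g\ge 2$, this amounts to asking when the moduli stack of curves of genus $g$ has a point over $\ZZ_S$. Fontaine \cite{Fo} and Abrashkin \cite{Ab} proved that $\cM(\emptyset)$ is empty, so the first case to be understood is $S=\{p\}$.

Much of the work on this case concerns a fixed small genus. Smart \cite{Sm} listed the curves of genus $2$ for $p=2$, Malmskog and Rasmussen \cite{MR} treated Picard curves for $p=3$, and D\k{a}browski and Sadek \cite{DS} studied genus $2$ for odd $p$. For non-existence results under a semistability assumption, see \cite{BK,Sc}. In large genus, the standard examples are the Fermat curves of degree $p^a$ and the modular curves $X_0(p^a)$ and $X_1(p^a)$. They account for only $O(\log T)$ genera up to $T$. More generally, every Galois cover of $\PP^1$ of $p$-power degree branched only at $0,1,\infty$ has potentially good reduction outside $p$ \cite{SGA,Be}. These covers were investigated by Anderson and Ihara \cite{AI}, whose work is the closest to ours, and our curves for a single prime are quotients of such covers. The difficulty is to find enough quotients which are defined over $\QQ$ and have distinct genera.

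Our main result is that $\cM(\{p\})$ has positive lower density for every prime $p$, see Theorems \ref{density} and \ref{twothree}. As far as we know, this had not been shown for any odd prime. For $p=2$ and $p=3$ every $g\ge1$ is obtained. The case $p=2$ is an easy observation, which may well be folklore. Sets consisting of two primes are dealt with in Theorem \ref{twoprimes}. We do not determine $\cM(\{p\})$ completely for $p\ge 5$, and Remark \ref{limits} describes what is left open.

Two ideas are borrowed from the theory of curves over finite fields. The first is to obtain many genera by applying the Riemann--Hurwitz formula to the quotients of a single curve with many automorphisms, as in \cite{GSX}. The second is to prescribe the genus one digit at a time, as van der Geer and van der Vlugt \cite{GV} did for supersingular curves in characteristic $2$. Over $\QQ$, the $p$-power roots of unity supply only the digits $0$ and $1$ in base $p$. The new ingredient is an auxiliary cover of degree $p^{p-2}$ which splits each of their Galois orbits into pieces whose sizes provide a full set of digits, see Lemmas \ref{valuations} and \ref{digits}.

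\section{The curves $X$ and $Z$ and their automorphisms}\label{curves}

We write $\K$ for an algebraic closure of $\QQ$, $\mu_n$ for the group of $n$-th roots of unity in $\K$, $\Phi_n$ for the $n$-th cyclotomic polynomial, and $\varphi(n)$ for its degree. Points of a curve are taken over $\K$, and $v_P$ is the valuation at a point $P$. All genera will be computed from the following standard fact.

\begin{proposition}[{\cite[Prop.~3.7.3, Cor.~3.7.4]{St}}]\label{kummer}
Let $C$ be a curve, $f\in\QQ(C)^*$ and $n\ge2$. Assume that $v_P(f)$ is prime to $n$ for at least one point $P$. Then the equation $z^n=f$ defines a curve $C'$ of degree $n$ over $C$. The ramification index above any point $P$ of $C$ is $n/\gcd(n,v_P(f))$, and
\begin{equation}\label{RH}
2g(C')-2=n(2g(C)-2)+\sum_{P\in C}\bigl(n-\gcd(n,v_P(f))\bigr).
\end{equation}
\end{proposition}

In Sections \ref{curves}--\ref{oneprime}, $p$ is an odd prime, $A\ge1$ is an integer, and
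$$
k=p-2,\qquad m=p^{k},\qquad N=p^A.
$$
Let $s$ be a coordinate on $\PP^1$. Consider the cover $X$ of $\PP^1$ given by
\begin{equation}\label{eqX}
x^N=1-s,\qquad y_c^{\,p}=1-s^{p^c}\quad(c=1,\dots,k).
\end{equation}

\begin{lemma}\label{genusX}
The equations \eqref{eqX} define a curve $X$ of degree $Nm$ over $\PP^1$. The ramification index is $N$ above $s=1$ and $s=\infty$, it is $p$ above the elements of $\mu_m\setminus\{1\}$, and it is $1$ elsewhere. Hence
\begin{equation}\label{gX}
2g(X)-2=\frac{(p-1)(m-1)mN}{p}-2m.
\end{equation}
\end{lemma}
\begin{proof}
Adjoin $x,y_1,\dots,y_k$ in this order. The function $1-s$ has a simple zero. A primitive $p^c$-th root of unity is a simple zero of $1-s^{p^c}$, and it does not ramify in the steps preceding $y_c$. So Proposition \ref{kummer} applies at each step, and the first assertion follows.

Every unit of $\K[[t]]$ has roots of all orders, so the ramification indices can be read off from the valuations of the right-hand sides of \eqref{eqX}. At $s=1$ they are all equal to $1$; since $p\mid N$, the index is $N$. At $s=\infty$ the first is $-1$ and the others are multiples of $p$, so the index is again $N$. At a point of $\mu_m\setminus\{1\}$ the first is $0$, the last is $1$, and the others are $0$ or $1$, so the index is $p$. At all other points they vanish. Therefore
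$$
2g(X)-2=-2Nm+2m(N-1)+(m-1)\frac{Nm}{p}(p-1),
$$
which is \eqref{gX}.
\end{proof}

Over $\K$, the group $\mu_N\times\mu_p^k$ acts on $X$ by multiplying the coordinates $x,y_1,\dots,y_k$. It acts regularly on the fibre $s=0$. This fibre consists of the points
$$
P_{\xi,\eta}:\quad x=\xi,\quad (y_1,\dots,y_k)=\eta\qquad(\xi\in\mu_N,\ \eta\in\mu_p^k),
$$
and $s$ is a local parameter at each of them. Let $r(\eta)$ be the number of coordinates of $\eta$ which are equal to $1$, so that $0\le r(\eta)\le p-2$. Put
$$
h=\prod_{c=1}^k(1-y_c)^{p^{k-c}}\in\QQ(X).
$$

\begin{lemma}\label{valuations}
The zeros and poles of $h$, of $x-1$, and of $\Phi_{p^i}(x)$ for $1\le i\le A$, lie above $s=0$ and $s=\infty$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] At $P_{\xi,\eta}$, the function $x-\xi$ has valuation $1$, and $h$ has valuation $m\,r(\eta)$.
\item[(ii)] At each of the $m$ points above $s=\infty$, the function $x$ has valuation $-1$, and the valuation of $h$ is divisible by $p$.
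\end{enumerate}
\end{lemma}
\begin{proof}
The functions $x$ and $y_c$ are regular wherever $s$ is, and
\begin{equation}\label{products}
\prod_{\zeta\in\mu_N}(x-\zeta)=-s,\qquad \prod_{\zeta\in\mu_p}(1-\zeta y_c)=s^{p^c}.
\end{equation}
This gives the first assertion. At $P_{\xi,\eta}$ exactly one factor of each product in \eqref{products} vanishes. Hence $x-\xi$ has valuation $1$, while $1-y_c$ has valuation $p^c$ if $\eta_c=1$ and $0$ otherwise. This proves (i). Above $\infty$, the valuation of $s$ is $-N$. So that of $x$ is $-1$, and that of $1-y_c$ is $-p^{c-1}N$, a multiple of $p$.
\end{proof}

Now let $Z$ be the cover of $X$ given by
\begin{equation}\label{eqZ}
t_i^{\,p}=\Phi_{p^i}(x)\quad(i=1,\dots,A),\qquad w^{pm}=(x-1)h.
\end{equation}
If $\xi$ has order $p^i$, then $P_{\xi,\eta}$ is a simple zero of $\Phi_{p^i}(x)$, and it does not ramify when the $t_j$ with $j\ne i$ are adjoined. The point $P_{1,\eta}$ does not ramify when any $t_j$ is adjoined, and the valuation of $(x-1)h$ at this point is $1+m\,r(\eta)$, which is prime to $p$. By repeated use of Proposition \ref{kummer}, we obtain the following.

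\begin{lemma}\label{curveZ}
The equations \eqref{eqZ} define a curve $Z$. Over $\K$, the cover $Z\to X$ is Galois with group $\Lambda=\mu_p^A\times\mu_{pm}$, acting by multiplication on $t_1,\dots,t_A,w$.
\end{lemma}

\section{Preliminary results}\label{prelim}

The purpose of this section is to control the reduction of Kummer covers, and to count the points of the fibre $s=0$ according to the value of $r(\eta)$.

Call $(\cC,\cD)$ a \emph{good pair} over $\ZZ_S$ if $\cC$ is a smooth proper $\ZZ_S$-scheme whose generic fibre is a curve, and $\cD$ is a closed subscheme which is finite and \'etale over $\ZZ_S$. The next statement is a case of Abhyankar's lemma, cf.\ \cite[Exp.~XIII]{SGA}. We include a proof, because it matters here that no extension of the ground field is needed.

\begin{proposition}\label{reduction}
Let $(\cC,\cD)$ be a good pair over $\ZZ_S$ with generic fibre $C$, and let $f,n,C'$ be as in Proposition \ref{kummer}. Assume that $f$ is a unit on $\cC\setminus\cD$ and that $n$ is a unit in $\ZZ_S$. Let $\cC'$ be the normalization of $\cC$ in $\QQ(C')$, and let $\cD'$ be the reduced inverse image of $\cD$. Then $(\cC',\cD')$ is a good pair over $\ZZ_S$.
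\end{proposition}
\begin{proof}
The scheme $\cC$ is regular and the field extension is separable, so $\cC'\to\cC$ is finite. Hence $\cC'$ is proper and $\cD'$ is finite over $\ZZ_S$. Over $\cC\setminus\cD$, the scheme $z^n=f$ is \'etale, so it is normal and coincides with $\cC'$. It remains to look above $\cD$.

Since $\cD$ is \'etale over $\ZZ_S$, each of its points has an open neighbourhood $U$ in $\cC$ on which $\cD$ is irreducible and is cut out by a function $t$ defining an \'etale map $U\to\mathbb A^1_{\ZZ_S}$. On $U$ we have $f=ut^a$, with $u$ a unit and $a\in\ZZ$. Normalization commutes with \'etale base change, and the properties to be checked are \'etale local. So we may replace $U$ by an \'etale cover on which $u$ is an $n$-th power and the $n$-th roots of unity are defined. After rescaling $z$, the equation becomes $z^n=t^a$.

Put $d=\gcd(n,a)$, $e=n/d$ and $b=a/d$. The equation splits into $d$ factors, each of which becomes $z^e=t^b$ after $z$ is multiplied by an $n$-th root of unity. Choose integers $\alpha,\beta$ with $\alpha b+\beta e=1$, and let $\tau=z^\alpha t^\beta$. Then $\tau^e=t$ and $\tau^b=z$. The finite cover of $U$ with equation $\tau^e=t$ is \'etale over the affine line with coordinate $\tau$. Thus it is smooth over $\ZZ_S$, and in particular normal. So the normalization is the disjoint union of $d$ copies of this cover. On each copy, $\cD'$ is given by $\tau=0$, which is \'etale over $\ZZ_S$.
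\end{proof}

An algebraic number will be called an \emph{$S$-unit} if it is non-zero and both it and its inverse are integral over $\ZZ_S$. If $\zeta\in\mu_n$ and $\zeta\neq1$, then $1-\zeta$ divides $n$. So the difference of two distinct $n$-th roots of unity is an $S$-unit whenever $n$ is a unit in $\ZZ_S$.

\begin{corollary}\label{line}
Let $f\in\QQ[x]$ be a monic polynomial whose roots are integral over $\ZZ_S$, and suppose that the difference of any two distinct roots is an $S$-unit. Let $n\ge2$ be a unit in $\ZZ_S$ which is prime to the multiplicity of some root. Then $y^n=f(x)$ defines a curve with good reduction outside $S$.
\end{corollary}
\begin{proof}
The monic polynomial having the roots of $f$ as simple roots lies in $\ZZ_S[x]$, and its discriminant is a unit. Its zero scheme, together with the section at infinity, is therefore a finite \'etale subscheme $\cD$ of $\PP^1_{\ZZ_S}$. As $f$ is a unit outside $\cD$, Proposition \ref{reduction} applies.
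\end{proof}

\begin{corollary}\label{modelX}
There is a good pair $(\cX,\cD)$ over $\ZZ[1/p]$, with generic fibre $X$, such that $h$, $x-1$ and $\Phi_{p^i}(x)$ for $1\le i\le A$ are units on $\cX\setminus\cD$.
\end{corollary}
\begin{proof}
Start from $\PP^1_{\ZZ[1/p]}$ and its finite \'etale subscheme $\{0,\infty\}\cup\mu_m$. Outside this subscheme, $s$ and the right-hand sides of \eqref{eqX} are units. Applying Proposition \ref{reduction} to each step in the proof of Lemma \ref{genusX} gives a good pair $(\cX,\cD)$. The functions $x$ and $y_c$ are regular on $\cX\setminus\cD$, because $\cX$ is normal. There $x-1$ and $\Phi_{p^i}(x)$ divide the unit $x^N-1=-s$, and $1-y_c$ divides the unit $1-y_c^{\,p}=s^{p^c}$.
\end{proof}

For $0\le r\le p-1$, let $\nu_r$ be the number of $\eta\in\mu_p^k$ with $r(\eta)=r$. Thus
\begin{equation}\label{nu}
\nu_r=\binom{p-2}{r}(p-1)^{p-2-r}\quad(0\le r\le p-2),\qquad \nu_{p-1}=0.
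\end{equation}
The choice $k=p-2$ was made so that these numbers can serve as digits in base $p$.

\begin{lemma}\label{digits}
We have $\nu_r\equiv-(r+1)\pmod p$ for $0\le r\le p-1$. Consequently, the $p^A$ integers
$$
\sigma(\br)=\sum_{i=1}^A p^{i-1}\nu_{r_i},\qquad \br=(r_1,\dots,r_A)\in\{0,\dots,p-1\}^A,
$$
are pairwise distinct.
\end{lemma}
\begin{proof}
For $r\le p-2$,
$$
\binom{p-2}{r}\equiv\frac{(-2)(-3)\cdots(-r-1)}{r!}=(-1)^r(r+1)\pmod p,
$$
and $(p-1)^{p-2-r}\equiv(-1)^{r+1}\pmod p$ because $p$ is odd. For $r=p-1$ the congruence is clear. Now let $\br\ne\br'$, and let $i$ be the least index with $r_i\ne r_i'$. Then
$$
\sigma(\br)-\sigma(\br')\equiv p^{i-1}(r_i'-r_i)\not\equiv0\pmod{p^i}.\qedhere
$$
\end{proof}

\section{Curves $Z/L$ with good reduction outside one prime}\label{oneprime}

In this section we compute the genera of a family of $p^A$ quotients of $Z$. For $\br\in\{0,\dots,p-1\}^A$, let
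$$
L_\br=\{(\theta_1,\dots,\theta_A,\lambda)\in\Lambda\mid \lambda=\theta_1^{r_1}\cdots\theta_A^{r_A}\}.
$$
This is the stabilizer in $\Lambda$ of the function $z=w\,t_1^{-r_1}\cdots t_A^{-r_A}$. By Lemma \ref{curveZ} and Galois theory, the function field of $Z/L_\br$ over $\K$ is $\K(X)(z)$. So this quotient is given by the equation
\begin{equation}\label{eqY}
z^{pm}=f_\br,\qquad f_\br=(x-1)\,h\prod_{i=1}^A\Phi_{p^i}(x)^{-mr_i}\in\QQ(X).
\end{equation}

By Lemma \ref{valuations}, only three kinds of points of $X$ can be zeros or poles of $f_\br$.
\begin{itemize}
\item[(a)] The $m$ points $P_{1,\eta}$. Here $f_\br$ has valuation $1+m\,r(\eta)$, which is prime to $p$. Each of these points contributes $pm-1$ to the sum in \eqref{RH}.
\item[(b)] The $m$ points above $s=\infty$. Since $p\mid m$, Lemma \ref{valuations}(ii) shows that the valuation of $f_\br$ is congruent to $-1$ modulo $p$. Each of these points also contributes $pm-1$.
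\item[(c)] The points $P_{\xi,\eta}$ with $\xi$ of order $p^i$, where $1\le i\le A$. Here $f_\br$ has valuation $m(r(\eta)-r_i)$, and $|r(\eta)-r_i|\le p-1$. So the contribution is $0$ if $r(\eta)=r_i$, and $pm-m$ otherwise. For a given $i$, the second case occurs at $\varphi(p^i)(m-\nu_{r_i})$ points.
\end{itemize}

By (a) and Proposition \ref{kummer}, equation \eqref{eqY} defines a curve $Y_\br$ over $\QQ$. By Corollary \ref{modelX}, $f_\br$ is a unit on $\cX\setminus\cD$, and so Proposition \ref{reduction} shows that $Y_\br$ has good reduction outside $p$. Its genus $g_\br$ satisfies
$$
2g_\br-2=pm\,(2g(X)-2)+2m(pm-1)+(p-1)m\sum_{i=1}^A\varphi(p^i)(m-\nu_{r_i}).
$$
The last sum equals $m(N-1)-(p-1)\sigma(\br)$. Substituting \eqref{gX}, we find
$$
2g_\br-2=(p-1)m^3N-(p-1)m^2-2m-(p-1)^2m\,\sigma(\br).
$$
We have proved the following theorem.

\begin{theorem}\label{genera}
Let $p$ be an odd prime, let $m=p^{p-2}$, and let $\nu_r$ be as in \eqref{nu}. For every $A\ge1$ and all $r_1,\dots,r_A\in\{0,\dots,p-1\}$, there is a curve over $\QQ$ with good reduction outside $p$ whose genus is
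$$
g_\br=1-m+\frac{(p-1)m}{2}\Bigl(m^2p^A-m-(p-1)\sum_{i=1}^Ap^{i-1}\nu_{r_i}\Bigr).
$$
\end{theorem}

Our main result is obtained by counting these genera.

\begin{theorem}\label{density}
Let $p$ be an odd prime, and put $C_p=\frac12(p-1)p^{3p-5}$. For every $T\ge C_p$, more than $T/C_p$ of the positive integers up to $T$ are genera of curves over $\QQ$ with good reduction outside $p$. In particular, $\cM(\{p\})$ has positive lower density.
\end{theorem}
\begin{proof}
Let $A\ge1$ be the integer with $C_p\,p^{A-1}\le T<C_p\,p^A$. By Lemma \ref{digits}, the $p^A$ genera $g_\br$ in Theorem \ref{genera} are pairwise distinct. They are positive, because $g_\br\ge g(X)$ and \eqref{gX} gives $g(X)\ge2$. Also,
$$
g_\br<\tfrac12(p-1)m^3p^A=C_p\,p^{A-1}\le T.
$$
Since $p^A>T/C_p$, the assertion follows.
\end{proof}

\begin{remark}
Without the auxiliary functions $y_c$, one is left with curves such as $z^p=(x-1)\prod_{i\le A}\Phi_{p^i}(x)^{a_i}$. The roots of $\Phi_{p^i}$ are conjugate over $\QQ$, so either all of them are branch points or none is. This gives $O(2^A)$ genera in a range of length about $p^A$. The role of the $y_c$ is to replace these two choices by $p$ choices, while multiplying the size of the genus by a factor independent of $A$.
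\end{remark}

\begin{remark}\label{limits}
Every genus in Theorem \ref{genera} is divisible by $(p-1)/2$, and no attempt has been made to optimize $C_p$. For $p\ge5$ we do not know whether $\cM(\{p\})$ contains all large integers, or even an infinite arithmetic progression.
\end{remark}

\section{Curves with good reduction outside $2$ or outside $3$}\label{small}

For the two smallest primes, cyclic covers of the line already provide every genus. Let $g\ge1$. In this section and the next, $x$ is a coordinate on $\PP^1$.

\subsection{$S=\{2\}$}
Write $2g=\sum_{j\in J}2^j$ in base $2$. The polynomial $x\prod_{j\in J}(x^{2^j}+1)$ has $2g+1$ distinct roots, namely $0$ and some roots of unity of $2$-power order. By Corollary \ref{line} and \eqref{RH}, the curve
\begin{equation}\label{two}
y^2=x\prod_{j\in J}(x^{2^j}+1)
\end{equation}
has good reduction outside $2$ and has genus $g$.

\subsection{$S=\{3\}$}
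We twist the roots of unity so that there are two Galois-stable sets of each size $3^j$. The same twist underlies the simplest cubic fields of Shanks \cite{Sh}.

Let $\omega$ be a primitive cube root of unity. For a root of unity $\xi\ne1$ of $3$-power order, put
\begin{equation}\label{alpha}
\alpha_\xi=\omega^2+\frac{\omega-\omega^2}{1-\xi}=\omega+\frac{\omega^2-\omega}{1-\xi^{-1}}.
\end{equation}
For instance, $\alpha_\omega=-1$ and $\alpha_{\omega^2}=0$. By \eqref{alpha}, $\alpha_\xi$ is integral over $\ZZ[1/3]$, and both $\alpha_\xi-\omega$ and $\alpha_\xi-\omega^2$ are $S$-units. For $\xi\ne\xi'$, so is
$$
\alpha_\xi-\alpha_{\xi'}=\frac{(\omega-\omega^2)(\xi-\xi')}{(1-\xi)(1-\xi')}.
$$
For $j\ge0$ and $e\in\{1,2\}$, let
$$
\Omega_{j,e}=\{\alpha_\xi\mid \xi^{3^j}=\omega^e\}.
$$
These sets are pairwise disjoint, and $|\Omega_{j,e}|=3^j$. Let $\gamma$ be an automorphism of $\K$. If $\gamma(\omega)=\omega$, then $\gamma(\alpha_\xi)=\alpha_{\gamma(\xi)}$. If $\gamma(\omega)=\omega^2$, then \eqref{alpha} gives $\gamma(\alpha_\xi)=\alpha_{\gamma(\xi)^{-1}}$. In both cases $\gamma$ preserves $\Omega_{j,e}$.

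For an integer $d\ge 0$ with expansion $d=\sum_jd_j3^j$ in base $3$, it follows that
$$
F_d(x)=\prod_{j}\ \prod_{e=1}^{d_j}\ \prod_{\alpha\in\Omega_{j,e}}(x-\alpha)
$$
is a polynomial in $\QQ[x]$ of degree $d$ with simple roots. If $3\mid d$, then $F_d(0)\neq0$. Consider the curve
\begin{equation}\label{three}
y^3=\begin{cases}
F_{g+1}(x) & \text{if } g\not\equiv2\pmod3,\\
x^2(x^2+x+1)F_{g-2}(x) & \text{if } g\equiv2\pmod3.
\end{cases}
\end{equation}
It has good reduction outside $3$ by Corollary \ref{line}. In both cases the right-hand side has $g+1$ distinct roots, and its degree and all its multiplicities are prime to $3$. So there are $g+2$ branch points, counting $\infty$, and the genus is $g$ by \eqref{RH}.

Together with \eqref{two}, this gives the following result.

\begin{theorem}\label{twothree}
Let $p=2$ or $p=3$. For every $g\ge1$ there is a curve of genus $g$ over $\QQ$ with good reduction outside $p$.
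\end{theorem}

\section{Curves with good reduction outside two primes}\label{pairs}

Let $S=\{p,q\}$, where $p$ and $q$ are distinct odd primes, and put $\delta=\gcd(p-1,q-1)$. Here the expansion in base $p$ is replaced by the following result.

\begin{theorem}[Birch \cite{Bi}]\label{birch}
If $p,q>1$ are coprime, then every sufficiently large integer is a sum of distinct integers of the form $p^iq^j$ with $i,j\ge0$.
\end{theorem}

Fix $n=p^uq^v$ with $u,v\ge1$. Let $D$ be a finite set of integers $d>1$ with no prime factor outside $S$, and choose $c_d\in\{1,p,q\}$ for each $d\in D$. Put
$$
F(x)=(x-1)\prod_{d\in D}\Phi_d(x)^{c_d}.
$$
Since $p,q\ge3$, the Chinese remainder theorem gives an $a\ge1$ such that both $a$ and $a+\deg F$ are prime to $n$. By Corollary \ref{line}, the curve $y^n=x^aF(x)$ has good reduction outside $S$. It is totally ramified above $0$, $1$ and $\infty$. By \eqref{RH}, its genus $g$ is given by
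\begin{equation}\label{genuspair}
2g=n-1+\sum_{d\in D}\varphi(d)(n-c_d).
\end{equation}
Let $M=(n-1)(p-1)(q-1)$. We use two kinds of elements of $D$.

\subsection{$d=p^{i+1}q^{j+1}$}\label{mixed}
With $c_d=1$, such a $d$ contributes $Mp^iq^j$ to the sum in \eqref{genuspair}. By Theorem \ref{birch}, the total contribution of the elements of this kind can be any sufficiently large multiple of $M$. In particular, $\cM(S)$ contains every large $g$ with $2g\equiv n-1\pmod M$.

\subsection{$d=p^{i+1}$ or $d=q^{j+1}$}
Assume now that $p\nmid q-1$ and $q\nmid p-1$. Then $p$ and $q$ are prime to $M$. So there are infinitely many $i$ with $p^i\equiv1\pmod M$, and infinitely many $j$ with $q^j\equiv1\pmod M$. Modulo $M$, the corresponding elements $d$ can contribute any combination, with non-negative integer coefficients, of the six numbers
$$
(p-1)(n-c),\quad (q-1)(n-c)\qquad(c\in\{1,p,q\}).
$$
Since $n\equiv1\pmod\delta$, we have $\gcd(n-1,n-p,n-q)=\delta$. So these six numbers have greatest common divisor $\delta^2$, which divides $M$. Hence every class modulo $M$ consisting of multiples of $\delta^2$ is attained. For each of these finitely many classes, fix one choice which attains it, and then add elements as in Section \ref{mixed}. This shows that $\cM(S)$ contains every large $g$ with $2g\equiv n-1\pmod{\delta^2}$.

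Finally,
$$
n-1=p^uq^v-1\equiv u(p-1)+v(q-1)\pmod{\delta^2}.
$$
As $u$ and $v$ range over $\{1,\dots,\delta\}$, the right-hand side runs through all multiples of $\delta$ modulo $\delta^2$. We have thus established the following theorem.

\begin{theorem}\label{twoprimes}
Let $p$ and $q$ be distinct odd primes.
\begin{enumerate}
\item[(i)] The set $\cM(\{p,q\})$ contains an infinite arithmetic progression.
\item[(ii)] If $p\nmid q-1$ and $q\nmid p-1$, then it contains every sufficiently large multiple of $\frac12\gcd(p-1,q-1)$. If moreover $\gcd(p-1,q-1)=2$, then it contains every sufficiently large integer.
\end{enumerate}
\end{theorem}

\section{The cases $p=3$ and $p=5$}\label{examples}

We close with some explicit instances. For $p=3$, the sets $\Omega_{1,1}$ and $\Omega_{1,2}$ consist of the roots of $x^3+3x^2-1$ and $x^3-3x-1$, respectively. The first curves in \eqref{three} are listed below.

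\begin{center}
\begin{tabular}{|c|l|}\hline
$g$ & Curve with good reduction outside $3$\\ \hline
1 & $y^3=x(x+1)$\\
2 & $y^3=x^2(x^2+x+1)$\\
3 & $y^3=(x+1)(x^3+3x^2-1)$\\
4 & $y^3=x(x+1)(x^3+3x^2-1)$\\
5 & $y^3=x^2(x^2+x+1)(x^3+3x^2-1)$\\
6 & $y^3=(x+1)(x^3+3x^2-1)(x^3-3x-1)$\\
7 & $y^3=x(x+1)(x^3+3x^2-1)(x^3-3x-1)$\\ \hline
\end{tabular}
\end{center}

For $p=5$ we have $m=125$ and $(\nu_0,\dots,\nu_4)=(64,48,12,1,0)$. By Theorem \ref{genera}, for every $A\ge1$ the set $\cM(\{5\})$ contains the $5^A$ distinct integers
$$
3906250\cdot5^A-31374-1000\sum_{i=1}^A5^{i-1}d_i,\qquad d_i\in\{0,1,12,48,64\}.
$$
If bad reduction at $7$ is allowed as well, then Theorem \ref{twoprimes}(ii) shows that only finitely many genera are missing.

\begin{thebibliography}{99}

\bibitem{Ab} V.\,A. Abrashkin, Galois moduli of period $p$ group schemes over a ring of Witt vectors, \emph{Math. USSR Izvestiya} \textbf{31} (1988), 1--46.

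\bibitem{AI} G. Anderson and Y. Ihara, Pro-$l$ branched coverings of $\PP^1$ and higher circular $l$-units, \emph{Ann. of Math.} \textbf{128} (1988), 271--293.

\bibitem{Be} S. Beckmann, Ramified primes in the field of moduli of branched coverings of curves, \emph{J. Algebra} \textbf{125} (1989), 236--255.

\bibitem{Bi} B.\,J. Birch, Note on a problem of Erd\H{o}s, \emph{Proc. Cambridge Philos. Soc.} \textbf{55} (1959), 370--373.

\bibitem{BK} A. Brumer and K. Kramer, Non-existence of certain semistable abelian varieties, \emph{Manuscripta Math.} \textbf{106} (2001), 291--304.

\bibitem{DS} A. D\k{a}browski and M. Sadek, Genus 2 curves with bad reduction at one odd prime, arXiv:2003.09010.

\bibitem{Fa} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent. Math.} \textbf{73} (1983), 349--366.

\bibitem{Fo} J.-M. Fontaine, Il n'y a pas de vari\'et\'e ab\'elienne sur $\ZZ$, \emph{Invent. Math.} \textbf{81} (1985), 515--538.

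\bibitem{GSX} A. Garcia, H. Stichtenoth and C.\,P. Xing, On subfields of the Hermitian function field, \emph{Compositio Math.} \textbf{120} (2000), 137--170.

\bibitem{GV} G. van der Geer and M. van der Vlugt, On the existence of supersingular curves of given genus, \emph{J. Reine Angew. Math.} \textbf{458} (1995), 53--61.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{MR} B. Malmskog and C. Rasmussen, Picard curves over $\QQ$ with good reduction away from 3, \emph{LMS J. Comput. Math.} \textbf{19} (2016), 382--408.

\bibitem{Sc} R. Schoof, Abelian varieties over $\QQ$ with bad reduction in one prime only, \emph{Compositio Math.} \textbf{141} (2005), 847--868.

\bibitem{Sh} D. Shanks, The simplest cubic fields, \emph{Math. Comp.} \textbf{28} (1974), 1137--1152.

\bibitem{Sm} N.\,P. Smart, $S$-unit equations, binary forms and curves of genus 2, \emph{Proc. London Math. Soc.} \textbf{75} (1997), 271--307.

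\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Math. 254, Springer, 2009.

\end{thebibliography}

\end{document}
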